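\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\cp}{\operatorname{cap}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Every union of translates of a compact nullset may be measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, consistently with ZFC, there is a non-empty compact nullset
$X\subseteq\mathbb{R}$ such that $A+X$ is Lebesgue measurable for every
$A\subseteq\mathbb{R}$. The same model has such a set in every locally compact
group that is not totally disconnected and in every infinite pro-$p$ group.
Together with a theorem of Kuznetsova, this shows that the problem of
nonmeasurable unions of translates is independent of ZFC, even for compact sets.
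\end{abstract}

Suppose that $X$ is a non-empty Haar nullset in a locally compact group $G$.
Must some family of translates of $X$ have a nonmeasurable union? In other words,
is there a set $A\subseteq G$ for which $AX$ is not measurable? On the real line,
the case of a single point is Vitali's theorem, and under the continuum
hypothesis (CH) a transfinite induction handles every $X$. We show that there is
no proof in ZFC, even if $X$ is compact.

\begin{theorem}\label{result}
If ZFC is consistent, then so is ZFC together with the following statement. Let
$G$ be a locally compact group that is not totally disconnected, or an infinite
pro-$p$ group. Then $G$ has a non-empty compact subset $X$ of Haar measure zero
such that $AX$ is measurable for every $A\subseteq G$.
\end{theorem}

Haar measure is taken to be complete, and a set is measurable if its
intersection with every compact set is. As in Ab\'ert's paper \cite{Ab}, the set
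$X$ is assembled from finite random sets.

The question was raised for closed subsets of the line by Cicho\'n, Morayne,
Ra\l owski, Ryll-Nardzewski and \.Zeberski \cite{CM}, who gave a positive answer
for the ternary Cantor set. Kuznetsova \cite{Ku} obtained a positive answer for
arbitrary nullsets in locally compact groups under Martin's axiom and left open
whether ZFC suffices. By Theorem \ref{result}, both forms of the problem are
independent of ZFC. Her application, the continuity of measurable homomorphisms,
was later proved in ZFC by Banakh \cite{Ba}.

The problem is closely tied to covering by few translates. On the line, the
transfinite induction works whenever fewer than continuum many translates of $X$
cannot cover a set of positive measure. By the work of Darji and Keleti
\cite{DK}, this includes compact sets of packing dimension less than $1$. Elekes
and Stepr\=ans \cite{ES}, Elekes and T\'oth \cite{ET} and Ab\'ert \cite{Ab}
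showed that, consistently, fewer than continuum many translates of a compact
nullset cover the line, and likewise any infinite compact group. So the standard
method can fail. Theorem \ref{result} says that its conclusion can fail too.

Our proof also treats any one infinite profinite group, but then the model
depends on the group. We do not settle the following.

\begin{question}
Is there a single model in which the conclusion of Theorem \ref{result} holds for
all infinite profinite groups?
\end{question}

If $X$ is not required to be compact, the answer is yes; see the closing remark.

Logarithms are to base $2$. For a sequence of integers $N_n\geq 2$ ($n\geq 0$) put
\begin{gather*}
\Pi_n=2^{N_0^2+\cdots+N_{n-1}^2},\qquad k_n=\Pi_n^{\,n},\\
\ell_n=\lceil\log\log N_n\rceil,\qquad \beta_n=2^{\sqrt{\log N_n}},\qquad
w_n=\lfloor\sqrt{N_n}\rfloor .
\end{gather*}
Call the sequence \emph{fast} if $\ell_n\geq k_n^{4k_n}$ for all $n\geq1$. Since
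$k_n$ depends only on the earlier terms, every unbounded sequence has a fast
subsequence. From now on $(N_n)$ is a fixed fast sequence. For $n\geq 1$ we have
\begin{equation}\label{growth}
2^{\ell_n^2}\leq\beta_n,\qquad \beta_n^{\,n}\leq w_n,\qquad
2\prod_{i<n}\beta_i^2\leq\beta_n,\qquad \prod_{i<n}N_i^2\leq k_n .
\end{equation}

Let $P_n$ ($n>m$) be finite sets. A set $\mathcal{Y}\subseteq\prod_{n>m}P_n$ is
\emph{$(f_n)$-evasive} if it meets $\prod_{n>m}(P_n\setminus S_n)$ whenever
$|S_n|\leq f_n$ for all $n>m$. A relation $\sim$ on a finite set $P$ is
\emph{$(M,k)$-rich} if for every $M$-element set $W\subseteq P$ there is a set
$E\subseteq P$ with $|E|\leq M$ and the following property: for all
$v_1,\ldots,v_k\in P\setminus E$, not necessarily distinct, some $u\in W$
satisfies $u\sim v_i$ for all $i$. Set theory enters only through the following
statement.

\begin{quote}
$(*)$ Let $m\geq2$. For $n>m$ let $\sim_n$ be an $(M_n,k_n)$-rich relation on a
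set $P_n$, where $|P_n|\leq N_n^2$ and $1\leq M_n\leq\beta_n$. If $\mathcal{A}$
is $(k_nM_n)$-evasive and $\mathcal{Y}$ is $(w_n)$-evasive, then there are
$u\in\mathcal{A}$ and $v\in\mathcal{Y}$ with $u_n\sim_n v_n$ for all $n>m$.
\end{quote}

Let $G$ be a locally compact Polish group with left Haar measure $\mu$. We write
$B(g,r)$ for open balls and $B(r)=B(1,r)$. We say that $G$ \emph{fits} $(N_n)$ if
it has a compatible left invariant metric $d$ such that
\begin{enumerate}
\item $B(1)$ has compact closure, and $d(ax,bx)\leq 2d(a,b)$ for all $a,b\in G$
and $x\in B(1)$;
\item there are radii $r_n\to0$ and a constant $C$ such that, for large $n$,
\[
\mu(B(r_n/2))\geq \frac{1}{CN_n}\quad\text{and}\quad
\mu(B(100r_n))\leq \frac{C}{N_n}.
\]
\end{enumerate}

Theorem \ref{result} splits into two parts, of which the first uses no forcing.

\begin{theorem}\label{main}
Assume $(*)$ and let $G$ fit $(N_n)$. Then $G$ has a non-empty compact nullset
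$X$ such that $AX$ is measurable for every $A\subseteq G$.
\end{theorem}

\begin{theorem}\label{model}
Assume CH. Then $(*)$ holds in a forcing extension.
\end{theorem}

Here is the idea behind Theorem \ref{main}. If the $A$-translates of a suitable
random set miss a set of positive outer measure, then $(*)$ forces $A$ to be
small. It is then so small that the $A$-translates of any much sparser random set
have a negligible union. We build $X$ so that near each of its points there is a
part of $X$ much denser than the part containing that point.

We begin with three lemmas. Let $G$ fit $(N_n)$. The constants implied by
$\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $G$, $\mu$, $d$ and
$C$. All indices are at least a large number $n_0$ depending on these data and on
$(r_n)$. Comparing measures of balls gives $r_n<r_{n-1}/200$. As $B(1)$ is
symmetric, we also have $d(ax,bx)\geq d(a,b)/2$ for $x\in B(1)$.

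Let $P_n$ be a maximal subset of $B(1)$ with mutual distances at least $r_n$. For
$g\in B(1)$ choose $\pi_n(g)\in P_n$ with $d(g,\pi_n(g))<r_n$. By volume
comparison, $|P_n|\asymp N_n$, and every ball of radius $90r_n$ contains $O(1)$
points of $P_n$. Put
\[
J_n=\ell_nk_n^{3k_n},\qquad\text{so that}\qquad k_n^2J_n\leq\ell_n^2 .
\]
Given a labelling $j_n:P_n\to\{0,\ldots,J_n\}$, define
\[
P_n^i=\{p\in P_n\mid j_n(p)\geq i\},\qquad
X_n^i=\bigcup_{p\in P_n^i}B(p,r_n),\qquad
\widetilde X_n^i=\bigcup_{p\in P_n^i}B(p,50r_n).
\]
For $u,v\in P_n$ let $R(u,v)=\{p\in P_n\mid d(up,v)<4r_n\}$, and write
$u\sim_n^t v$ if $R(u,v)\subseteq P_n^t$. If $D=B(g,r)$, then $10D$ denotes
$B(g,10r)$.

\begin{lemma}\label{labels}
For every large $n$ there is a labelling with the following properties, in which
$0\leq i,i'\leq J_n$.

\noindent 1) If $D=B(g,r_{n-1})$ with $g\in B(1/2)$, then
\[
\mu(X_n^i\cap D)\asymp\mu(\widetilde X_n^i\cap 10D)\asymp 2^{-i}/N_{n-1}.
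\]
Also $\mu(\widetilde X_n^i)\lesssim2^{-i}$.

\noindent 2) If $D=B(q,r_{n-1})$ with $q\in P_{n-1}$, and $a,b\in B(1/10)$
satisfy $d(a,b)\geq20r_n$, then
\[
\mu(aX_n^i\cap bX_n^{i'}\cap D)\lesssim 2^{-i-i'}/N_{n-1}.
\]

\noindent 3) For each integer $t$ with $\ell_n\leq t\leq J_n$, the relation
$\sim_n^t$ is $(2^{k_n^2t},k_n)$-rich.
\end{lemma}

\noindent\textbf{Proof. }Choose the labels independently, so that $j_n(p)\geq i$
has probability $2^{-i}$. We show that each property holds with probability
tending to $1$. Put $H=N_n/N_{n-1}$ and note that $4^{-J_n}H\geq\sqrt{N_n}$.

For $g'\in P_n\cap B(2/3)$, each of the balls $B(g',\frac34r_{n-1})$ and
$B(g',11r_{n-1})$ contains $\asymp H$ points of $P_n$. By Chernoff's inequality
it contains $\asymp2^{-i}H$ points of $P_n^i$, except with probability
exponentially small in $\sqrt{N_n}$. In the same way $|P_n^i|\asymp 2^{-i}N_n$.
There are only polynomially many such events in $N_n$. Taking $g'=\pi_n(g)$
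gives 1).

For 2) put $u=\pi_n(a)$ and $u'=\pi_n(b)$, so that $d(u,u')\geq18r_n$. If
$B(ap,r_n)\cap B(bp',r_n)$ meets $D$, then
\[
d(up,u'p')<6r_n\quad\text{and}\quad up\in B(q,2r_{n-1}).
\]
The pairs $(p,p')$ satisfying these conditions form a directed graph on $P_n$
with bounded degrees and $O(H)$ edges. It has no loops, because
$d(up,u'p)\geq9r_n$. Split it into $O(1)$ matchings and apply Chernoff's
inequality to each. Except with probability exponentially small in $\sqrt{N_n}$,
only $O(2^{-i-i'}H)$ edges lie in $P_n^i\times P_n^{i'}$. A union bound over
$u,u',q,i,i'$ gives 2).

For 3) write $k=k_n$, $M=2^{k^2t}$ and $s=\lfloor M^{1/4}\rfloor$. For
$V\subseteq P_n$ let $R(u,V)=\bigcup_{v\in V}R(u,v)$. A \emph{configuration}
consists of points $u_1,\ldots,u_s\in P_n$ and non-empty sets
$V_1,\ldots,V_s\subseteq P_n$ of size at most $k$ such that the $s^2$ sets
$R(u_h,V_l)$ are pairwise disjoint. It \emph{fails} if none of these sets is
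contained in $P_n^t$. Each has size $O(k)$, so a given configuration fails with
probability at most $\exp(-2^{-O(kt)}s^2)$. Since $\log N_n\leq2^t$, the number
of configurations is at most
\[
N_n^{2s(k+1)}\leq\exp\left(2s(k+1)2^t\right).
\]
For large $n$, therefore, the probability that some configuration fails is at
most $e^{-s}$. Summing over $t$, we may assume that none fails.

Let $W\subseteq P_n$ have size $M$. Call $V\subseteq P_n$ \emph{bad} if
$|V|\leq k$ and no $u\in W$ has $R(u,V)\subseteq P_n^t$. Take a maximal family of
bad sets at mutual distances at least $8r_n$. Suppose that it contains $s$ sets
$V_1,\ldots,V_s$, and let $V$ be their union. For fixed $u$ the sets $R(u,V_l)$
are disjoint. For fixed $p$ and $v$, only $O(1)$ points $u'$ have $p\in R(u',v)$.
Hence $R(u,V)$ meets $R(u',V)$ for only $O(s^2k^2)$ points $u'$. Since
$s^3k^2=o(M)$, we can greedily choose $u_1,\ldots,u_s\in W$ for which the sets
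$R(u_h,V)$ are disjoint. This gives a failing configuration, a contradiction.

So the family has fewer than $s$ members. Let $E$ consist of the points of $P_n$
at distance less than $8r_n$ from their union. Then $|E|=O(sk)\leq M$, and by
maximality every bad set meets $E$. This proves 3). $\square$

\bigskip

Fix such labellings. The next lemma is a covering estimate of Vitali type. It is
important that its constant does not depend on the number of labels.

For a Borel set $L\subseteq G$, consider all triples $(D,a,i)$, where
$D=B(q,r_{n-1})$ with $q\in P_{n-1}\cap B(1/3)$, $a\in B(1/10)$ and
$0\leq i<J_n$, such that
\[
aX_n^{i+1}\cap D\subseteq L .
\]
Let $\Gamma_n(L)$ be the union, over these triples and over $p\in P_n^i$, of the
open sets $10D\cap B(ap,6r_n)$.

\begin{lemma}\label{vitali}
We have $\mu(\Gamma_n(L))\lesssim\mu(L)$.
\end{lemma}

\noindent\textbf{Proof. }Fix a ball $D$ that occurs in some triple. Select
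triples $(D,a_h,i_h)$ one at a time. At each step take one with the least $i$
among those whose $a$ is at distance at least $20r_n$ from all the $a_h$ already
selected. The process stops because $B(1/10)$ is totally bounded.

For every triple $(D,a,i)$ there is now an $h$ with $i_h\leq i$ and
$d(a,a_h)<20r_n$. Then $B(ap,6r_n)\subseteq B(a_hp,50r_n)$ for all $p\in P_n$.
So the part of $\Gamma_n(L)$ contributed by $D$ lies in
$10D\cap\bigcup_ha_h\widetilde X_n^{i_h}$. Put $s=\sum_h2^{-i_h}$. By 1) of Lemma
\ref{labels}, this set has measure $\lesssim\min(1,s)/N_{n-1}$.

Let $f$ be the sum of the indicator functions of the sets
$a_hX_n^{i_h+1}\cap D$. It vanishes outside $L\cap D$, and 1) and 2) of Lemma
\ref{labels} give
\[
\int f\,d\mu\gtrsim\frac{s}{N_{n-1}},\qquad
\int f^2\,d\mu\lesssim\frac{s+s^2}{N_{n-1}} .
\]
By the Cauchy--Schwarz inequality, $\mu(L\cap D)\gtrsim\min(1,s)/N_{n-1}$. The
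balls $D$ have bounded overlap, so summing over $D$ proves the lemma. $\square$

\bigskip

We now put $(*)$ into geometric form.

\begin{lemma}\label{hit}
Assume $(*)$. Let $m\geq n_0$, let $Y\subseteq B(1/2)$ have outer measure at
least $N_m^{-2}$, and let $t_n$ ($n>m$) be integers with
$\ell_n\leq t_n\leq J_n$. Then there are sets $F_n\subseteq P_n$ with
$|F_n|\leq k_n2^{k_n^2t_n}$ and the following property. If $a\in B(1/10)$ and
$\pi_n(a)\notin F_n$ for all $n>m$, then $a^{-1}Y$ meets
$\bigcap_{n>m}X_n^{t_n}$.
\end{lemma}

\noindent\textbf{Proof. }Let $\mathcal{Y}=\{(\pi_n(y))_{n>m}\mid y\in Y\}$. If
$|S_n|\leq w_n$ for all $n>m$, then the balls $B(v,r_n)$ with $n>m$ and
$v\in S_n$ have total measure at most $\sum_{n>m}CN_n^{-1/2}<N_m^{-2}$. They do
not cover $Y$, so $\mathcal{Y}$ is $(w_n)$-evasive.

Apply $(*)$ to the relations $\sim_n^{t_n}$, with
$M_n=2^{k_n^2t_n}\leq\beta_n$. It shows that the set of sequences related to no
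member of $\mathcal{Y}$ is not $(k_nM_n)$-evasive. Let $(F_n)$ witness this. For
$a$ as in the statement there is then $y\in Y$ with
$\pi_n(a)\sim_n^{t_n}\pi_n(y)$ for all $n>m$. The point $p=\pi_n(a^{-1}y)$
satisfies
\[
d(\pi_n(a)p,\pi_n(y))\leq d(\pi_n(a)p,ap)+d(ap,y)+d(y,\pi_n(y))<4r_n .
\]
Thus $p\in P_n^{t_n}$, and so $a^{-1}y\in X_n^{t_n}$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }For $n\geq n_0$, order the set
\[
\Sigma_n=\prod_{n_0\leq i<n}\{0,\ldots,J_i\}
\]
lexicographically. It has at most $k_n$ elements. If exactly $e$ of them are
larger than $\sigma$, put $\tau_n(\sigma)=\ell_nk_n^{3e}$. Then
\begin{equation}\label{tau}
\ell_n\leq\tau_n(\sigma)\leq J_n/k_n^3,\qquad\text{and}\qquad
\tau_n(\sigma)\geq k_n^3\tau_n(\sigma')\ \text{ if }\ \sigma<\sigma' .
\end{equation}
Set $p_{n_0-1}=1$. A sequence of points $p_n\in P_n$ ($n\geq n_0$) is a
\emph{path} if for every $n\geq n_0$
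\[
d(p_n,p_{n-1})\leq5r_{n-1}\quad\text{and}\quad
j_n(p_n)\geq\tau_n\big(j_{n_0}(p_{n_0}),\ldots,j_{n-1}(p_{n-1})\big).
\]
Raising one label by $1$ thus lowers all later thresholds by a large factor.

Every path converges to a point $x\in B(1/10)$ with $d(x,p_n)<6r_n$ for all $n$.
Let $X$ be the set of these limits. It is a continuous image of a closed subset
of $\prod P_n$, so it is compact. By 1) of Lemma \ref{labels} there is a path
with $j_n(p_n)=J_n$ for all $n$, so $X$ is non-empty. It is null because
$X\subseteq\widetilde X_n^{\ell_n}$ for all $n$.

Suppose that $AX$ is not measurable. After splitting $A$ into countably many
pieces and translating, we may assume that $A\subseteq B(1/10)$. There is a
compact set $K\subseteq B(1/5)$ of positive measure in which both $AX$ and its
complement have full outer measure. Remove from $K$ all balls $B(v,r_m)$ with
\[
m\geq m_1,\qquad v\in P_m,\qquad \mu(K\cap B(v,r_m))<N_m^{-2}.
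\]
The measure removed is $\lesssim\sum_{m\geq m_1}1/N_m$. So if $m_1>n_0$ is large
enough, what remains is a compact set $K'$ of positive measure.

We define two sequences of exceptional sets. First let
\[
L_m=\{y\in B(1)\mid r_m\leq d(y,K')<10r_{m-1}\}.
\]
No point belongs to more than two of these sets. By Lemma \ref{vitali},
\[
\sum_m\mu(\Gamma_m(L_m))<\infty .
\]

Second, consider all triples $(m,v,\sigma)$ such that $m\geq m_1$, $v\in P_m$,
the ball $B(v,r_m)$ meets $K'$, and $\sigma\in\Sigma_{m+1}$. By the choice of $K$
and $K'$, Lemma \ref{hit} applies to
\[
Y=\big(K\cap B(v,r_m)\big)\setminus AX,\qquad
t_n=\tau_n(\sigma,0,\ldots,0)\quad(n>m).
\]
For each triple fix sets $F_n$ as in that lemma. Let $Z_n$ be the union of the
sets $F_n\widetilde X_n^{k_n^3t_n}$ over all triples with $m<n$. There are at
most $k_n^3$ such triples, and each contributes measure
$\lesssim k_n2^{(k_n^2-k_n^3)t_n}$. Hence $\sum_n\mu(Z_n)<\infty$.

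By the Borel--Cantelli lemma, some $z\in K'\cap AX$ belongs to only finitely many
of the sets $\Gamma_m(L_m)$ and $Z_n$. Write $z=ax$, where $a\in A$ and $x$ is
the limit of a path $(p_n)$. Choose $m\geq m_1$ such that
$z\notin\Gamma_m(L_m)$, $z\notin Z_n$ for all $n>m$, and
\begin{equation}\label{cases}
\text{either }j_m(p_m)<J_m,\quad\text{or}\quad j_n(p_n)=J_n\text{ for all }n\geq m .
\end{equation}

We first find a replacement for $p_m$. Put
\[
i=\min(j_m(p_m),J_m-1),\qquad D=B(\pi_{m-1}(ap_{m-1}),r_{m-1}).
\]
Then $z\in10D\cap B(ap_m,6r_m)$ and $p_m\in P_m^i$. Since
$z\notin\Gamma_m(L_m)$, there is a point $y_1\in aX_m^{i+1}\cap D$ outside $L_m$.
We have $d(y_1,z)<8r_{m-1}$ and $z\in K'$, so the definition of $L_m$ gives
$y_0\in K'$ with $d(y_0,y_1)<r_m$. Choose $p_m'\in P_m^{i+1}$ with
$d(ap_m',y_1)<r_m$, and let $v=\pi_m(y_0)$. Then $B(v,r_m)$ meets $K'$, and
\begin{equation}\label{window}
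d(p_m',p_{m-1})<3r_{m-1},\qquad a^{-1}B(v,r_m)\subseteq B(p_m',4r_m).
\end{equation}
Also $j_m(p_m')\geq j_m(p_m)$, with strict inequality in the first case of
(\ref{cases}).

Let $\sigma$ be the sequence of labels of $p_{n_0},\ldots,p_{m-1},p_m'$, and let
$t_n$ and $F_n$ belong to the triple $(m,v,\sigma)$. We claim that
\[
j_n(p_n)\geq k_n^3t_n\qquad(n>m).
\]
In the first case of (\ref{cases}), the sequence of labels of
$p_{n_0},\ldots,p_{n-1}$ is lexicographically smaller than $(\sigma,0,\ldots,0)$,
and the second part of (\ref{tau}) applies. In the second case, the first part of
(\ref{tau}) applies.

Since $d(z,\pi_n(a)p_n)<8r_n$, the claim gives
$z\in\pi_n(a)\widetilde X_n^{k_n^3t_n}$. But $z\notin Z_n$, so
$\pi_n(a)\notin F_n$ for all $n>m$. By the choice of the $F_n$, there are a point
$y\in B(v,r_m)\setminus AX$ and points $p_n'\in P_n^{t_n}$ ($n>m$) with
$d(a^{-1}y,p_n')<r_n$.

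The sequence
\[
p_{n_0},\ldots,p_{m-1},p_m',p_{m+1}',\ldots
\]
is a path. Indeed, the distance conditions follow from (\ref{window}) and
$d(a^{-1}y,p_n')<r_n$. The label condition at $m$ follows from
$j_m(p_m')\geq j_m(p_m)$. It holds at $n>m$ because $t_n$ is the largest value of
$\tau_n$ on an extension of $\sigma$. This path converges to $a^{-1}y$, so
$y\in aX\subseteq AX$, a contradiction. $\square$

\bigskip

We turn to Theorem \ref{model}. Our forcing consists of trees with norms tending
to infinity, a type developed in \cite[Section 7.3]{BJ} and \cite{RS}, and Lemma
\ref{decide} below is the usual argument for such trees. Norms defined by a
covering property were used in a related forcing by Elekes and Stepr\=ans
\cite{ES2}.

Let $\Omega_n$ be a set of size $N_n^2$ and let $\mathcal{S}_n$ be the family of
its $w_n$-element subsets. The \emph{capacity} $\cp(\mathcal{S})$ of
$\mathcal{S}\subseteq\mathcal{S}_n$ is the least size of a subset of $\Omega_n$
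contained in no member of $\mathcal{S}$. Capacity is monotone and vanishes only
on the empty family. Taking unions of witnesses shows that it is subadditive and
that
\begin{equation}\label{swallow}
\cp\{S\in\mathcal{S}\mid E\subseteq S\}\geq\cp(\mathcal{S})-|E|
\qquad(E\subseteq\Omega_n).
\end{equation}

A \emph{tree} is a non-empty set of finite sequences $t$ with
$t(i)\in\mathcal{S}_i$ that is closed under initial segments and has no maximal
elements. It has at most $\Pi_n$ nodes of length $n$. For $t\in T$, let
$\cp_T(t)$ be the capacity of $\{S\mid t^\frown S\in T\}$, and let $T[t]$ consist
of the nodes of $T$ comparable with $t$.

Let $\QQ$ be the set of trees $T$ such that, for every $h$, all but finitely many
$t\in T$ satisfy $\cp_T(t)\geq\beta_{|t|}^h$. Order $\QQ$ by inclusion. The full
tree belongs to $\QQ$ by (\ref{growth}), and $\QQ$ adds a generic sequence of
sets $S_n\in\mathcal{S}_n$.

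For $c\geq1$ write $T'\leq_n^cT$ if $T'\subseteq T$, the two trees have the same
nodes of length at most $n$, and
\[
\cp_{T'}(t)\geq\frac1c\min\left(\cp_T(t),\beta_{|t|}^n\right)\qquad(t\in T').
\]
If $T''\leq_n^{c'}T'\leq_n^cT$, then $T''\leq_n^{cc'}T$.

Suppose that $T_n\leq_n^{\beta_n^2}T_{n-1}$ for all $n>h$. Then, for $n\geq h$,
every $t\in T_n$ of length $l$ satisfies
\begin{equation}\label{loss}
\cp_{T_n}(t)\geq\min\left(\cp_{T_h}(t),\beta_l^h\right)
\prod_{h<i\leq\min(n,l)}\beta_i^{-2}.
\end{equation}
By (\ref{growth}) the product is at least $\beta_l^{-3}$. As $h$ may be increased
at will, $\bigcap_nT_n\in\QQ$. We refer to this as \emph{fusion}.

\begin{lemma}\label{decide}
Let $T\in\QQ$, let $n\geq0$ and let $\dot z$ be a name for an element of the
ground model. Then there are $T'\leq_n^1T$ and $l\geq n$ such that $T'[t]$
decides $\dot z$ for every $t\in T'$ of length $l$.
\end{lemma}

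\noindent\textbf{Proof. }Choose $l_0\geq n$ such that
$\cp_T(t)\geq2\beta_{|t|}^n$ whenever $|t|\geq l_0$. Call such a node $t$
\emph{good} if there is a condition $T'\subseteq T[t]$ with two properties: all
its nodes $t'\supseteq t$ have $\cp_{T'}(t')\geq\beta_{|t'|}^n$, and $T'[t']$
decides $\dot z$ for all its sufficiently long nodes $t'$. Otherwise call $t$
\emph{bad}.

If the good successors of $t$ have capacity at least $\beta_{|t|}^n$, then $t$ is
good, as we see by taking the union of their witnesses. So the bad successors of
a bad node $t$ have capacity at least $\cp_T(t)/2$. Starting from a bad node and
keeping only bad successors, we would therefore get a condition. Extend it to a
condition deciding $\dot z$. Every sufficiently long node of this extension is
good, a contradiction. Hence all nodes of length $l_0$ are good, and the union of
their witnesses is the required tree. $\square$

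\bigskip

It follows that $\QQ$ satisfies Axiom A with respect to the orders $\leq_n^1$.
Assume CH, and let $(\PP_\gamma)_{\gamma\leq\omega_2}$ be the countable support
iteration of $\QQ$, with generic extensions $V_\gamma$. For finite
$I\subseteq\gamma$, write $q'\leq_{I,n}^cq$ if $q'\leq q$ and
$q'{\restriction}\xi$ forces $q'(\xi)\leq_n^cq(\xi)$ for every $\xi\in I$. We use
the following standard facts on such iterations; see \cite[Sections 5 and 7]{Bm}
and \cite{BJ}.
\begin{enumerate}
\item[(F1)] Cardinals and cofinalities are preserved, and CH holds in $V_\gamma$
for $\gamma<\omega_2$. If $\gamma$ has uncountable cofinality, then every real of
$V_\gamma$ lies in an earlier model.
\item[(F2)] For $\gamma<\omega_2$, the remainder of the iteration is equivalent
to $\PP_{\omega_2}$ as defined in $V_\gamma$.
\item[(F3)] Let $\xi\leq\gamma$, let $q\in\PP_\xi$ and let $\dot r$ be a
$\PP_\xi$-name for a condition in the remainder of $\PP_\gamma$. For every finite
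$I\subseteq\xi$ and every $n$ there is $q'\in\PP_\gamma$ such that
$q'{\restriction}\xi\leq_{I,n}^1q$ and $q'{\restriction}\xi$ forces the rest of
$q'$ to extend $\dot r$.
\end{enumerate}

Fusion carries over to the iteration. Suppose that
$q_n\leq_{I_n,n}^{\beta_n^2}q_{n-1}$ for all $n>h$, where the finite sets $I_n$
increase and their union contains the supports of all the $q_n$. By induction on
the coordinates, the coordinatewise intersection of the $q_n$ is a common
extension.

The next lemma is the property of the iteration that matches the definition of a
rich relation.

\begin{lemma}\label{push}
Let $\mathcal{Z}$ be a family of subsets of a non-empty finite set $W$, and let
$q\in\PP_\gamma$ force $\dot Z\in\mathcal{Z}$. For every finite
$I\subseteq\gamma$ and every $n$ there is an intersection $Z^*$ of at most
$\Pi_n^{|I|}$ members of $\mathcal{Z}$ such that, for each $u\in Z^*$, some
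$q'\leq_{I,n}^{|W|}q$ forces $u\in\dot Z$.
\end{lemma}

\noindent\textbf{Proof. }First take $\gamma=1$ and $I=\{0\}$. By Lemma
\ref{decide} we may assume that $q$ is a tree $T$ such that, for some $l\geq n$,
each node $t$ of length $l$ determines a value $Z_t$ of $\dot Z$. We define
$Z_t\in\mathcal{Z}$ for $n\leq|t|<l$ by downward induction.

Call $u\in W$ \emph{light} at $t$ if the successors $t'$ of $t$ with
$u\in Z_{t'}$ have capacity less than $\cp_T(t)/|W|$. By subadditivity, $t$ has a
successor $t'$ such that $Z_{t'}$ contains no element light at $t$. Put
$Z_t=Z_{t'}$.

Let $Z^*$ be the intersection of the sets $Z_t$ with $|t|=n$. Given $u\in Z^*$,
delete every node $t$ with $n<|t|\leq l$ and $u\notin Z_t$, together with its
extensions. At no remaining node of length in $[n,l)$ is $u$ light. So the
resulting tree $T'$ satisfies $T'\leq_n^{|W|}T$, and it forces $u\in\dot Z$.

In general we use induction on $|I|$. If $I$ is empty, extend $q$ to decide
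$\dot Z$. Otherwise let $\xi=\max I$. In $V_{\xi+1}$, choose an extension of the
remainder of $q$ that decides $\dot Z$. Let $\dot r$ and $\dot Z_1$ be
$\PP_{\xi+1}$-names for this extension and for the value it decides. In $V_\xi$,
apply the case already proved to $q(\xi)$ and $\dot Z_1$. This gives a
$\PP_\xi$-name $\dot Z_2$ for an intersection of at most $\Pi_n$ members of
$\mathcal{Z}$. Now apply the induction hypothesis to $q{\restriction}\xi$,
$I\setminus\{\xi\}$, $\dot Z_2$ and the family of all such intersections, and let
$Z^*$ be the resulting set.

If $u\in Z^*$, then some
$q_0\leq_{I\setminus\{\xi\},n}^{|W|}q{\restriction}\xi$ forces $u\in\dot Z_2$.
Append to $q_0$ a name for a tree $T'\leq_n^{|W|}q(\xi)$ forcing $u\in\dot Z_1$,
and then append $\dot r$ using (F3). The result is the required $q'$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{model}. }Suppose that $\mathcal{A}$ and
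$\mathcal{Y}$ form a counterexample to $(*)$ in $V_{\omega_2}$. We may assume
that $P_n\subseteq\Omega_n$. Fix names for $\mathcal{A}$ and $\mathcal{Y}$.

We first pass to a suitable intermediate model. Take $\xi<\omega_2$ so large that
$V_\xi$ contains the sequence $(P_n,\sim_n,M_n)_{n>m}$ and some condition of
$\PP_\xi$ in the generic filter forces that we have a counterexample. There are
at most $\aleph_1$ sequences $(F_n)$ in $V_\xi$ with $F_n\subseteq P_n$ and
$|F_n|\leq k_nM_n$. For each of them choose a point of
$\mathcal{A}\cap\prod(P_n\setminus F_n)$, a name for this point in an initial
part of the iteration, and a condition in the generic filter forcing it into
$\mathcal{A}$. All these choices are made below some stage $\xi'<\omega_2$.

Repeat this $\omega_1$ times and let $\gamma$ be the limit stage. By (F1), the
set $\mathcal{A}_\gamma$ of points of $V_\gamma$ that the trivial condition of
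the remainder forces into $\mathcal{A}$ is $(k_nM_n)$-evasive in $V_\gamma$.

From now on we work in $V_\gamma$ and use (F2) to identify the remainder with
$\PP_{\omega_2}$. Let $(\dot S_n)$ name the generic sequence added at coordinate
$0$. The trivial condition forces that $\mathcal{Y}$ is $(w_n)$-evasive. So there
is a name $\dot v$ for which it forces
\[
\dot v\in\mathcal{Y}\quad\text{and}\quad\dot v_n\notin\dot S_n\text{ for all }n>m .
\]

For certain finite sequences $\rho=(u_{m+1},\ldots,u_{n-1})$, which we call
\emph{positions}, we define a condition $q_\rho$ and a finite set $I_\rho$ of
coordinates. The empty sequence is a position, and its condition is trivial. By
the usual bookkeeping we arrange that $0\in I_\rho$ and $|I_\rho|\leq n$, and
that along every infinite branch the sets $I_\rho$ increase and exhaust the
supports of the $q_\rho$.

Given a position $\rho$ as above, call $u\in P_n$ \emph{allowed} if some
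condition
\[
q'\leq_{I_\rho,n}^{\beta_n^2}q_\rho
\]
forces $u\sim_n\dot v_n$. In that case $\rho^\frown u$ is a position, and we let
$q_{\rho^\frown u}$ be such a condition.

We claim that fewer than $M_n$ points are not allowed at $\rho$. It is enough to
find an allowed point in any given $M_n$-element set $W\subseteq P_n$. Let $E$ be
the set provided for $W$ by richness, so $|E|\leq\beta_n$. By (\ref{loss}) with
$h=m\geq 2$ and by (\ref{growth}), every node of length $n$ in $q_\rho(0)$ has
capacity at least $2\beta_n$. At each of these nodes keep only the successors
that contain $E$. By (\ref{swallow}) we obtain a condition
$q\leq_{I_\rho,n}^2q_\rho$. It forces $E\subseteq\dot S_n$, and hence
$\dot v_n\notin E$.

Apply Lemma \ref{push} to $q$, $I_\rho$, $n$ and
\[
\dot Z=\{u\in W\mid u\sim_n\dot v_n\},\qquad
\mathcal{Z}=\big\{\{u\in W\mid u\sim_nv\}\ \big|\ v\in P_n\setminus E\big\}.
\]
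The set $Z^*$ is an intersection of at most $\Pi_n^{\,n}=k_n$ members of
$\mathcal{Z}$, so it is non-empty by richness. Its points are allowed, because
$2M_n\leq\beta_n^2$. This proves the claim.

Let $F_n$ be the set of points of $P_n$ that are not allowed at some position
$(u_{m+1},\ldots,u_{n-1})$. There are at most $k_n$ such positions, so
$|F_n|\leq k_nM_n$. Choose $u\in\mathcal{A}_\gamma$ with $u_n\notin F_n$ for all
$n>m$. Every initial segment of $u$ is a position, and by fusion the
corresponding conditions have a common extension. This extension forces
$u\in\mathcal{A}$, $\dot v\in\mathcal{Y}$ and $u_n\sim_n\dot v_n$ for all $n>m$.
But the trivial condition forces that no such pair exists. $\square$

\bigskip

It remains to check that the groups in Theorem \ref{result} are covered. The
reduction to Lie groups and profinite groups is the one used in \cite{ET}.

\bigskip

\noindent\textbf{Proof of Theorem \ref{result}. }By Theorem \ref{model} we may
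assume $(*)$.

A connected Lie group of dimension $e>0$ fits $(N_n)$. Take a left invariant
Riemannian metric, scaled so that $\|\mathrm{Ad}(x)\|\leq2$ on $B(1)$, and put
$r_n=N_n^{-1/e}$.

An infinite metrizable pro-$p$ group also fits $(N_n)$. Choose open normal
subgroups $G=H_0>H_1>\cdots$ with $|H_i/H_{i+1}|=p$ and trivial intersection. Put
$d(x,y)=p^{-i}$ when $x^{-1}y\in H_i\setminus H_{i+1}$, and let $r_n=1/N_n$. So
Theorem \ref{main} applies to both kinds of groups.

Now suppose that $H$ is an open subgroup of $G$, that $\varphi:H\to L$ is a
quotient map with compact kernel, and that $X_0\subseteq L$ has the required
properties. Then $X=\varphi^{-1}(X_0)$ is a non-empty compact nullset. For
$A\subseteq G$ and $g\in G$, the set
\[
AX\cap gH=g\,\varphi^{-1}\big(\varphi(g^{-1}A\cap H)X_0\big)
\]
is measurable. A compact set meets only finitely many cosets of $H$, so $AX$ is
measurable.

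If $G$ is not totally disconnected, the Gleason--Yamabe theorem \cite{MZ}
provides such $H$ and $\varphi$ with $L$ a connected Lie group of positive
dimension. If $G$ is an infinite pro-$p$ group, take $H=G$ and let $L$ be an
infinite metrizable quotient. $\square$

\bigskip

\noindent\textbf{Remark. }Let $G$ be any infinite metrizable profinite group.
Choose a descending chain of open normal subgroups $H_n$ with trivial
intersection such that $N_n=|G/H_n|$ is fast. Put $d(x,y)=1000^{-n}$ when
$x^{-1}y\in H_n\setminus H_{n+1}$, put $d(x,y)=1000$ when $x^{-1}y\notin H_0$,
and let $r_n=4\cdot1000^{-n}$. Then $G$ fits $(N_n)$. So the conclusion of
Theorem \ref{result} holds for $G$ in the model built from this sequence.

For non-compact nullsets there is a much shorter argument that treats all groups
at once. It is modelled on the theorem of Friedman and Shelah on rectangles in
$F_\sigma$ sets; see \cite{Po}. Add $\aleph_2$ Cohen reals to a model of CH. Let
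$G$ be a non-discrete locally compact Polish group, let $\Lambda$ be a countable
dense subgroup, and let $X_0\supseteq\Lambda$ be a $G_\delta$ nullset. Put
$X=\bigcap_{\lambda\in\Lambda}X_0\lambda$, a non-empty nullset with $X\Lambda=X$,
and write $G\setminus X=\bigcup_nC_n$ with each $C_n$ closed. We claim that every
set $AX$ is null or conull.

Suppose that $G\setminus AX$ is not null. Closing off as in the proof of Theorem
\ref{model}, we find an intermediate model $V'$ over which this is forced and
which contains codes for $G$, $\Lambda$ and the $C_n$. We can also arrange the
following. If $A'$ is the set of points of $V'$ forced to lie in $A$, then every
Borel set coded in $V'$ that contains $A'$ contains $A$.

The next Cohen real generically chooses finite unions $O_n$ of basic open sets
with $\mu(O_n)<2^{-n}$. The nullset $\limsup O_n$ contains every closed nullset
coded in $V'$. Let $\dot y$ name a point outside $AX\cup\limsup O_n$. We may take
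this name to depend on countably many coordinates. For a condition $q$ on these
coordinates, let $K_q$ be the smallest closed set coded in $V'$ that $q$ forces
to contain $\dot y$. Then $\mu(K_q)>0$.

For $a\in A'$ it is forced that $a^{-1}\dot y\notin X$, so $K_q\subseteq aC_n$
for some $q$ and $n$. Thus $A'$, and hence $A$, is covered by the countably many
closed sets $A_{q,n}=\{a\mid K_q\subseteq aC_n\}$. The set $A_{q,n}X$ misses
$K_q$, so it misses the conull set $K_q\Lambda$. Therefore $AX$ is null.

By the reduction in the proof of Theorem \ref{result}, in this model every
non-discrete locally compact group has a non-empty nullset all of whose unions of
translates are measurable. The Cohen model cannot give Theorem \ref{result},
however. There, fewer than continuum many compact nullsets never cover a set of
positive measure, so on the line the transfinite induction succeeds for every
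compact nullset.

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, Less than continuum many translates of a compact nullset
may cover any infinite profinite group, J. Group Theory 11 (2008), 545--553.

\bibitem{Ba} T. Banakh, Automatic continuity of measurable homomorphisms on
\v Cech-complete topological groups, preprint, 2022.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, Set Theory: On the Structure of the
Real Line, A K Peters, Wellesley, 1995.

\bibitem{Bm} J. E. Baumgartner, Iterated forcing, in: Surveys in Set Theory,
London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983, 1--59.

\bibitem{CM} J. Cicho\'n, M. Morayne, R. Ra\l owski, C. Ryll-Nardzewski and
S. \.Zeberski, On nonmeasurable unions, Topology Appl. 154 (2007), 884--893.

\bibitem{DK} U. B. Darji and T. Keleti, Covering $\mathbb{R}$ with translates of
a compact set, Proc. Amer. Math. Soc. 131 (2003), 2593--2596.

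\bibitem{ES} M. Elekes and J. Stepr\=ans, Less than $2^\omega$ many translates of
a compact nullset may cover the real line, Fund. Math. 181 (2004), 89--96.

\bibitem{ES2} M. Elekes and J. Stepr\=ans, Set-theoretical problems concerning
Hausdorff measures, arXiv:1508.02053.

\bibitem{ET} M. Elekes and \'A. T\'oth, Covering locally compact groups by less
than $2^\omega$ many translates of a compact nullset, Fund. Math. 193 (2007),
243--257.

\bibitem{Ku} Y. Kuznetsova, On continuity of measurable group representations and
homomorphisms, Studia Math. 210 (2012), 197--208.

\bibitem{MZ} D. Montgomery and L. Zippin, Topological Transformation Groups,
Interscience, New York, 1955.

\bibitem{Po} M. Po\'or, Answer to a question of Ros\l anowski and Shelah,
arXiv:1610.00614.

\bibitem{RS} A. Ros\l anowski and S. Shelah, Norms on possibilities I: forcing
with trees and creatures, Mem. Amer. Math. Soc. 141 (1999), no. 671.

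\end{thebibliography}

\end{document}
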